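\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Sharp upper continuity bound on the quantum quasi-relative entropy in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the quasi-relative entropy of two states by their trace distance times an explicit function of two spectral parameters. The bound holds for every operator convex function and all strictly positive states in any finite dimension, and it is attained on a dense set of parameter values. It has two main consequences: 1) the inequality that Vershynina proved for qubits and classical states, and conjectured in general, holds in every dimension with its constant halved, and the new constant is optimal; 2) the sharp Audenaert--Eisert bound on the Umegaki relative entropy extends to all quasi-relative entropies, including the Tsallis relative entropies of order $q\in(1,2]$. We also show that the trace inequality proposed as a route to Vershynina's conjecture is false: its best constant grows logarithmically with the dimension.
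\end{abstract}

\section{Introduction}

The quasi-relative entropies of Petz \cite{P86} carry the classical $f$-divergences over to quantum states. Given an operator convex function $f$ on $(0,\infty)$ with $f(1)=0$, and density operators $\rho$ and $\sigma$ on a Hilbert space of finite dimension $d$, one sets
$$S_f(\rho\|\sigma)=\Tr\big(f(\Delta_{\sigma,\rho})\rho\big)\ ,\qquad \Delta_{\sigma,\rho}(Y)=\sigma Y\rho^{-1}\ .$$
The choice $f=-\log$ gives the Umegaki relative entropy $S(\rho\|\sigma)$, and $f(x)=(1-x^{1-q})/(1-q)$ gives the Tsallis relative entropy
$$S_q(\rho\|\sigma)=\frac{1-\Tr(\rho^q\sigma^{1-q})}{1-q}\ .$$

We ask how large $S_f(\rho\|\sigma)$ can be when the trace distance is given. All states below are strictly positive, and $\rho\neq\sigma$. We write $\alpha_\rho$ and $\lambda_\rho$ for the smallest and largest eigenvalues of $\rho$, likewise for $\sigma$, and
$$T=\tfrac12\|\rho-\sigma\|_1\ ,\qquad \delta=\|\rho-\sigma\|_\infty\leq T\ .$$

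For the Umegaki relative entropy, Audenaert and Eisert \cite{AE11} found the sharp bound
\begin{equation}\label{eq:AE}
S(\rho\|\sigma)\leq(\alpha_\sigma+T)\log(1+T/\alpha_\sigma)-\alpha_\rho\log(1+T/\alpha_\rho)\ .
\end{equation}
Rastegin \cite{R11} treated the Tsallis entropies. For $1<q\leq2$ one of his bounds reads
\begin{equation}\label{eq:R}
S_q(\rho\|\sigma)\leq\frac{1}{q-1}\left(\frac{\max\{\lambda_\rho,\lambda_\sigma\}}{\alpha_\sigma}\right)^{q-1}\|\rho-\sigma\|_1\ .
\end{equation}
Vershynina \cite{V19} considered an arbitrary operator monotone decreasing $f$. For qubits and for commuting states she proved
\begin{equation}\label{eq:V}
S_f(\rho\|\sigma)\leq\|\rho-\sigma\|_1\left[\frac{\lambda_\rho}{\lambda_\rho-\alpha_\sigma}f(\alpha_\sigma/\lambda_\rho)-a_f\right]\ ,
\end{equation}
with the constant $a_f\geq0$ of \eqref{eq:mon} below. For general states she obtained \eqref{eq:V} with an extra factor $\sqrt d$. She conjectured that this factor is unnecessary, and formulated a trace inequality \cite[Conjecture 3.4]{V19} that would remove it.

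Several related results are best described through the function
\begin{equation}\label{eq:B}
B_f(m,M)=\frac{f(m)}{1-m}+\frac{f(M)}{M-1}\ ,\qquad 0<m<1<M\ .
\end{equation}
Let $\hat m$ and $\hat M$ be the best constants in $\hat m\rho\leq\sigma\leq\hat M\rho$.
\begin{itemize}
\item For commuting states and convex $f$, Binette \cite{B19} proved the sharp bound
\begin{equation}\label{eq:Bin}
S_f(\rho\|\sigma)\leq T\,B_f(\hat m,\hat M)\ .
\end{equation}
\item Hirche and Tomamichel \cite[Proposition 5.2]{HT24} obtained the same right-hand side for all states, but for a different family of quantum $f$-divergences (see \cite{LBR25} for this form of their bound). Their family contains the Umegaki relative entropy, and by \cite{BHT25} its Hellinger members dominate $S_q$ for $0<q<1$. So \eqref{eq:Bin} holds for these entropies. It fails for general quasi-relative entropies, already for $S_2$ on a qubit; see Remark \ref{rem:Dmax}.
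\item Cheng and Liu \cite{CL26} proved a harmonic-mean bound on the error of binary state discrimination. For two states it is equivalent to
\begin{equation}\label{eq:CL}
S_{g_s}(\rho\|\sigma)\leq\frac{T}{s(1-s)}\ ,\qquad g_s(x)=\frac{(x-1)^2}{s+(1-s)x}\ ,
\end{equation}
for $0<s<1$. This bound uses no spectral information, and it diverges as $s\to0$ or $s\to1$.
\end{itemize}

Main results:
\begin{itemize}
\item In Theorem \ref{thm:main} we prove, for every operator convex $f$ and every $d$,
\begin{equation}\label{eq:intro}
S_f(\rho\|\sigma)\leq T\,B_f(m,M)\ ,
\end{equation}
where
$$m=\frac{\alpha_\sigma}{\min\{\lambda_\rho,\alpha_\sigma+\delta\}}\ ,\qquad M=\frac{\min\{\lambda_\sigma,\alpha_\rho+\delta\}}{\alpha_\rho}\ .$$
Equality is attained for every admissible rational triple $(T,m,M)$, see Theorem \ref{thm:sharp}. We derive \eqref{eq:intro} from a finer bound, which for commuting states also improves \eqref{eq:Bin}. Letting $m\to0$ and $M\to\infty$ weakens \eqref{eq:intro} for $f=g_s$ to \eqref{eq:CL}.

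\item For operator monotone decreasing $f$, Corollary \ref{cor:mon} gives, in every dimension,
$$S_f(\rho\|\sigma)\leq\frac12\|\rho-\sigma\|_1\left[\frac{\lambda_\rho}{\lambda_\rho-\alpha_\sigma}f(\alpha_\sigma/\lambda_\rho)-a_f\right]\ .$$
This is half of the conjectured bound \eqref{eq:V}, and it is smaller than the general bound of \cite{V19} by a factor $2\sqrt d$. The constant $\frac12$ is optimal for each non-affine $f$.

\item Corollary \ref{cor:AE} extends \eqref{eq:AE} to every operator convex $f$:
$$S_f(\rho\|\sigma)\leq(\alpha_\sigma+T)f\Big(\frac{\alpha_\sigma}{\alpha_\sigma+T}\Big)+\alpha_\rho f\Big(\frac{\alpha_\rho+T}{\alpha_\rho}\Big)\ .$$
For $S_q$ with $1<q\leq2$ this yields a sharp bound, see Section \ref{sec:Tsallis}.

\item In Theorem \ref{thm:conj} we show that the best constant in the trace inequality of \cite[Conjecture 3.4]{V19} is of order $\log d$. In particular that inequality fails for all $d\geq536$, although the entropy bound it was meant to prove is true.
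\end{itemize}

\section{Preliminaries}

\subsection{Operator convex and operator monotone functions}

\begin{definition}
A function $f:(0,\infty)\to\mathbb R$ is \emph{operator convex} if $f(tA+(1-t)B)\leq tf(A)+(1-t)f(B)$ for all $t\in[0,1]$ and all positive definite matrices $A,B$ of equal size. It is \emph{operator monotone decreasing} if $0<A\leq B$ implies $f(A)\geq f(B)$.
\end{definition}

We need two standard integral representations. By \cite{LR99,FHR14}, an operator convex $f$ with $f(1)=0$ can be written as
$$f(x)=f'(1)(x-1)+c\,(x-1)^2+\int_{[0,\infty)}\frac{(x-1)^2}{x+t}\,d\gamma(t)\ ,$$
where $c\geq0$ and $\gamma$ is a positive measure with $\int(1+t)^{-1}d\gamma(t)<\infty$. Substitute $s=t/(1+t)$ and place the mass $c$ at $s=1$. This gives a finite positive measure $\nu_f$ on $[0,1]$ such that
\begin{equation}\label{eq:conv}
f(x)=f'(1)(x-1)+\int_{[0,1]}g_s(x)\,d\nu_f(s)\ ,
\end{equation}
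with $g_s$ as in \eqref{eq:CL}. The linear term cancels in \eqref{eq:B}, so
\begin{equation}\label{eq:Bint}
B_f(m,M)=\int_{[0,1]}\left[\frac{1-m}{s+(1-s)m}+\frac{M-1}{s+(1-s)M}\right]d\nu_f(s)\ .
\end{equation}
Hence $B_f$ is decreasing in $m$ and increasing in $M$, strictly so unless $f$ is affine.

An operator monotone decreasing $f$ with $f(1)=0$ has the form
\begin{equation}\label{eq:mon}
f(x)=a_f(1-x)+\int_{[0,\infty)}\left(\frac1{t+x}-\frac1{t+1}\right)d\eta_f(t)\ ,
\end{equation}
where $a_f\geq0$ and $\eta_f$ is a positive measure with $\int(1+t^2)^{-1}d\eta_f(t)<\infty$; see \cite[Chapter II]{D74} or \cite[Section 2.1]{V19}. Such a function is operator convex. For $x>1$,
\begin{equation}\label{eq:af}
\frac{f(x)}{x-1}=-a_f-\int_{[0,\infty)}\frac{d\eta_f(t)}{(t+x)(t+1)}\leq-a_f\ ,
\end{equation}
and by dominated convergence the left-hand side tends to $-a_f$ as $x\to\infty$.

\begin{example}
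The functions $-\log x$ and $(1-x^{1-q})/(1-q)$, for $q\in(0,1)\cup(1,2]$, are operator monotone decreasing with $a_f=0$.
\end{example}

\subsection{Quasi-relative entropy}

Fix spectral decompositions $\rho=\sum_j\lambda_j\ket{\psi_j}\bra{\psi_j}$ and $\sigma=\sum_k\mu_k\ket{\phi_k}\bra{\phi_k}$. Each $\ket{\phi_k}\bra{\psi_j}$ is an eigenvector of $\Delta_{\sigma,\rho}$ with eigenvalue $\mu_k/\lambda_j$, so
\begin{equation}\label{eq:formula}
S_f(\rho\|\sigma)=\sum_{j,k}\lambda_j\,f(\mu_k/\lambda_j)\,|\langle\psi_j|\phi_k\rangle|^2\ .
\end{equation}
Put $X=\rho-\sigma$. For any operator $Y$ write $Y_{jk}=\bra{\psi_j}Y\ket{\phi_k}$. Then $X_{jk}=(\lambda_j-\mu_k)\langle\psi_j|\phi_k\rangle$. The linear term of \eqref{eq:conv} contributes nothing to \eqref{eq:formula}, because $\Tr\rho=\Tr\sigma$. Therefore
\begin{equation}\label{eq:mix}
S_f(\rho\|\sigma)=\int_{[0,1]}\chi_s\,d\nu_f(s)\ ,\qquad
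\chi_s:=S_{g_s}(\rho\|\sigma)=\sum_{j,k}\frac{|X_{jk}|^2}{s\lambda_j+(1-s)\mu_k}\ .
\end{equation}

Let $X=X_+-X_-$ be the decomposition into positive and negative parts. Thus $X_+X_-=0$, $\Tr X_\pm=T$ and $0\leq X_\pm\leq\delta I$. The operator
\begin{equation}\label{eq:omega}
\omega=\sigma+X_+=\rho+X_-=\tfrac12\big(\rho+\sigma+|\rho-\sigma|\big)
\end{equation}
dominates both states. Define four numbers $w_+,w_-,u,v$ by
\begin{equation}\label{eq:uvw}
\begin{gathered}
\Tr(X_\pm^2\omega^{-1})=Tw_\pm\ ,\\
\Tr(X^2\sigma^{-1})=T(u+w_-)\ ,\qquad \Tr(X^2\rho^{-1})=T(v+w_+)\ .
\end{gathered}
\end{equation}
Exchanging $\rho$ and $\sigma$ leaves $\omega$, $T$ and $\delta$ unchanged, and it swaps $u$ with $v$ and $w_+$ with $w_-$. Since $X^2=X_+^2+X_-^2$ and $\sigma^{-1}\geq\omega^{-1}$,
\begin{equation}\label{eq:u1}
Tu=\Tr(X_+^2\sigma^{-1})+\Tr\big(X_-^2(\sigma^{-1}-\omega^{-1})\big)\geq\Tr(X_+^2\sigma^{-1})>0\ .
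\end{equation}
Expanding $\rho=\sigma+X$ gives $\Tr(\rho^2\sigma^{-1})=1+T(u+w_-)$. Expanding $\rho=\omega-X_-$ gives $\Tr(\rho^2\omega^{-1})=1-T+Tw_-$. Subtracting, and then using the symmetry, we get
\begin{equation}\label{eq:u2}
\Tr\big(\rho^2(\sigma^{-1}-\omega^{-1})\big)=T(1+u)\ ,\qquad
\Tr\big(\sigma^2(\rho^{-1}-\omega^{-1})\big)=T(1+v)\ .
\end{equation}

\section{Upper continuity bound in any dimension}

\begin{theorem}\label{thm:main}
Suppose that $f$ is operator convex on $(0,\infty)$ with $f(1)=0$, and that $\rho\neq\sigma$ are strictly positive states in any finite dimension. Then
\begin{equation}\label{eq:main}
S_f(\rho\|\sigma)\leq T\,B_f(m_*,M_*)\leq T\,B_f(m,M)\ ,
\end{equation}
where $B_f$ is given by \eqref{eq:B}, $\omega$ is given by \eqref{eq:omega}, and
\begin{itemize}
\item $\displaystyle m_*=\frac{T}{\Tr\big(\rho^2(\sigma^{-1}-\omega^{-1})\big)}$\ \ and\ \ $\displaystyle M_*=\frac{\Tr\big(\sigma^2(\rho^{-1}-\omega^{-1})\big)}{T}$\ ,
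\item $\displaystyle m=\frac{\alpha_\sigma}{\min\{\lambda_\rho,\alpha_\sigma+\delta\}}$\ \ and\ \ $\displaystyle M=\frac{\min\{\lambda_\sigma,\alpha_\rho+\delta\}}{\alpha_\rho}$\ .
\end{itemize}
These parameters satisfy $0<m\leq m_*<1<M_*\leq M$.
\end{theorem}

The proof starts from the variational bound for a parallel sum \cite{AT75}, a tool also used in \cite{CL26}. The operator $\omega$ is taken from Ozawa's proof of the quantum Chernoff inequality, recorded in \cite{JOPS12}. What makes the result sharp is the choice of trial operators in \eqref{eq:WV}.

\begin{proof}
By \eqref{eq:u2}, $m_*=1/(1+u)$ and $M_*=1+v$, with $u,v>0$. Lemma \ref{lem:spec} below states that $m\leq m_*$ and $M_*\leq M$. The second inequality in \eqref{eq:main} thus follows from the monotonicity of $B_f$. By \eqref{eq:Bint} and \eqref{eq:mix}, the first one follows once we show
\begin{equation}\label{eq:goal}
\frac{\chi_s}{T}\leq\frac{1-m_*}{s+(1-s)m_*}+\frac{M_*-1}{s+(1-s)M_*}\ ,\qquad 0\leq s\leq1\ .
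\end{equation}
Both sides are continuous in $s$, so we may take $0<s<1$.

Suppose that $X=\rho W+V\sigma$ for some operators $W$ and $V$. Then $X_{jk}=\lambda_jW_{jk}+\mu_kV_{jk}$, and by the Cauchy--Schwarz inequality
$$\frac{|X_{jk}|^2}{s\lambda_j+(1-s)\mu_k}\leq\frac{\lambda_j|W_{jk}|^2}{s}+\frac{\mu_k|V_{jk}|^2}{1-s}\ .$$
Summing over $j$ and $k$ gives
\begin{equation}\label{eq:split}
\chi_s\leq\frac1s\Tr(W^*\rho W)+\frac1{1-s}\Tr(V\sigma V^*)\ .
\end{equation}

Two decompositions of this kind are $X=\rho(\rho^{-1}X)$ and $X=(X\sigma^{-1})\sigma$. A third is
$$\rho\,\omega^{-1}X_+-X_-\omega^{-1}\sigma=(\omega-X_-)\omega^{-1}X_+-X_-\omega^{-1}(\omega-X_+)=X\ .$$
For $0\leq b\leq a\leq1$, we combine the three with weights $b$, $1-a$ and $a-b$:
\begin{equation}\label{eq:WV}
\begin{aligned}
W&=b\,\rho^{-1}X+(a-b)\,\omega^{-1}X_+\ ,\\
V&=(1-a)\,X\sigma^{-1}-(a-b)\,X_-\omega^{-1}\ .
\end{aligned}
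\end{equation}
Since $X_+X=X_+^2$ and $\omega^{-1}\rho\,\omega^{-1}\leq\omega^{-1}$, the definitions \eqref{eq:uvw} give
\begin{align*}
\Tr(W^*\rho W)&=b^2\,\Tr(X^2\rho^{-1})+2b(a-b)\Tr(X_+^2\omega^{-1})\\
&\qquad+(a-b)^2\,\Tr(X_+\omega^{-1}\rho\,\omega^{-1}X_+)\\
&\leq b^2\,T(v+w_+)+(a^2-b^2)\,Tw_+\\
&=T\big(a^2w_++b^2v\big)\ .
\end{align*}
In the same way, since $X_-X=-X_-^2$ and $\omega^{-1}\sigma\omega^{-1}\leq\omega^{-1}$,
\begin{align*}
\Tr(V\sigma V^*)&=(1-a)^2\,\Tr(X^2\sigma^{-1})+2(1-a)(a-b)\Tr(X_-^2\omega^{-1})\\
&\qquad+(a-b)^2\,\Tr(X_-\omega^{-1}\sigma\omega^{-1}X_-)\\
&\leq T\big((1-a)^2u+(1-b)^2w_-\big)\ .
\end{align*}

We have $u=(1-m_*)/m_*$ and $v=M_*-1$. Lemma \ref{lem:w} below gives $w_+\leq1-m_*$ and $w_-\leq(M_*-1)/M_*$. Inserting all of this into \eqref{eq:split}, we obtain
$$\frac{\chi_s}{T}\leq(1-m_*)\left[\frac{a^2}{s}+\frac{(1-a)^2}{(1-s)m_*}\right]+(M_*-1)\left[\frac{b^2}{s}+\frac{(1-b)^2}{(1-s)M_*}\right]\ .$$
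Finally choose
$$a=\frac{s}{s+(1-s)m_*}\ ,\qquad b=\frac{s}{s+(1-s)M_*}\ ,$$
so that $0<b<a<1$. The two brackets become $1/(s+(1-s)m_*)$ and $1/(s+(1-s)M_*)$, which proves \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:w}
The numbers defined in \eqref{eq:uvw} satisfy
$$w_+\leq\frac{u}{1+u}\ ,\qquad w_-\leq\frac{v}{1+v}\ .$$
\end{lemma}
\begin{proof}
By symmetry it suffices to prove the first inequality. Let $E=\omega^{-1}X_+$, so that $\Tr(X_+E)=\Tr(E^*\omega E)=Tw_+>0$. The Cauchy--Schwarz inequality for the Hilbert--Schmidt inner product, together with \eqref{eq:u1}, gives
\begin{align*}
(Tw_+)^2&\leq\Tr(X_+\sigma^{-1}X_+)\,\Tr(E^*\sigma E)\leq Tu\,\Tr(E^*\sigma E)\ ,\\
(Tw_+)^2&\leq\Tr(X_+)\,\Tr(E^*X_+E)=T\,\Tr(E^*X_+E)\ .
\end{align*}
Because $\omega=\sigma+X_+$, it follows that
$$Tw_+=\Tr(E^*\sigma E)+\Tr(E^*X_+E)\geq Tw_+^2\Big(\frac1u+1\Big)\ .$$
Dividing by $Tw_+$ finishes the proof.
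\end{proof}

\begin{lemma}\label{lem:spec}
The numbers defined in \eqref{eq:uvw} satisfy
$$1+u\leq\frac{\min\{\lambda_\rho,\alpha_\sigma+\delta\}}{\alpha_\sigma}\ ,\qquad
1+v\leq\frac{\min\{\lambda_\sigma,\alpha_\rho+\delta\}}{\alpha_\rho}\ .$$
\end{lemma}
\begin{proof}
Again it suffices to treat $u$. Let $K=\sigma^{-1}-\omega^{-1}\geq0$.

1. We show that $1+u\leq\lambda_\rho/\alpha_\sigma$, by the monotonicity step of Ozawa's argument. Since $\rho^2\leq\lambda_\rho\,\rho\leq\lambda_\rho\,\omega$, equation \eqref{eq:u2} gives
$$T(1+u)=\Tr(\rho^2K)\leq\lambda_\rho\Tr(\omega K)=\lambda_\rho\Tr(X_+\sigma^{-1})\leq T\,\frac{\lambda_\rho}{\alpha_\sigma}\ .$$

2. We show that $u\leq\delta/\alpha_\sigma$. Write $\sigma^{-1/2}X_+\sigma^{-1/2}=\sum_iy_i\ket{e_i}\bra{e_i}$ with $y_i>0$ and orthonormal $e_i$. Put $h_i=\sigma^{-1/2}e_i$ and $N_i=\|\sigma h_i\|^2=\langle e_i,\sigma e_i\rangle$. Then
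$$\langle h_i,\sigma h_i\rangle=1\ ,\qquad X_+h_i=y_i\,\sigma h_i\ ,\qquad K=\sum_i\frac{y_i}{1+y_i}\ket{h_i}\bra{h_i}\ .$$
Moreover $T=\sum_iy_iN_i$ and $\Tr(X_+^2\sigma^{-1})=\sum_iy_i^2N_i$. By \eqref{eq:u1},
$$Tu=\sum_iy_i\left[y_iN_i+\frac{\|X_-h_i\|^2}{1+y_i}\right]\ .$$
It is therefore enough to bound the $i$-th bracket by $\delta N_i/\alpha_\sigma$. We fix $i$ and drop it from the notation.

Let $z=\langle h,X_-h\rangle$ and $\theta=z/(1+y)$. Since $0\leq X_-\leq\omega$ and $\langle h,\omega h\rangle=1+y$, we have $0\leq\theta\leq1$. From $X_\pm^2\leq\delta X_\pm$ we get
$$\|X_-h\|^2\leq\delta z\ ,\qquad y^2N=\|X_+h\|^2\leq\delta y\ .$$
In particular $(\delta-yN)(1-\theta)\geq0$, and so
\begin{equation}\label{eq:step}
yN+\frac{\|X_-h\|^2}{1+y}\leq yN+\delta\theta\leq\delta+\theta yN\leq\delta+zN\ .
\end{equation}

Let $P$ be the projection onto the range of $X_+$. The vector $\sigma h=y^{-1}X_+h$ lies in this range, so $1=\langle Ph,\sigma h\rangle\leq\sqrt N\,\|Ph\|$. Also $X_-\leq\delta(I-P)$, so $z\leq\delta\|(I-P)h\|^2$. Hence
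$$\frac1N+\frac z\delta\leq\|h\|^2\leq\frac{\langle h,\sigma h\rangle}{\alpha_\sigma}=\frac1{\alpha_\sigma}\ .$$
Multiplying by $\delta N$ shows that the right-hand side of \eqref{eq:step} is at most $\delta N/\alpha_\sigma$.
\end{proof}

Keeping only one term in each of the minima that define $m$ and $M$ gives the next two statements.

\begin{corollary}\label{cor:mon}
If $f$ is operator monotone decreasing with $f(1)=0$, then in any finite dimension
\begin{equation}\label{eq:cormon}
S_f(\rho\|\sigma)\leq\frac12\|\rho-\sigma\|_1\left[\frac{\lambda_\rho}{\lambda_\rho-\alpha_\sigma}f(\alpha_\sigma/\lambda_\rho)-a_f\right]\ .
\end{equation}
\end{corollary}
\begin{proof}
Since $m\geq\alpha_\sigma/\lambda_\rho$, Theorem \ref{thm:main} gives $S_f(\rho\|\sigma)\leq T\,B_f(\alpha_\sigma/\lambda_\rho,M)$. By \eqref{eq:af}, $f(M)/(M-1)\leq-a_f$.
\end{proof}

\begin{corollary}\label{cor:AE}
If $f$ is operator convex with $f(1)=0$, then in any finite dimension
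\begin{equation}\label{eq:corAE}
S_f(\rho\|\sigma)\leq(\alpha_\sigma+T)f\Big(\frac{\alpha_\sigma}{\alpha_\sigma+T}\Big)+\alpha_\rho f\Big(\frac{\alpha_\rho+T}{\alpha_\rho}\Big)\ .
\end{equation}
\end{corollary}
\begin{proof}
Since $\delta\leq T$, we have $m\geq\alpha_\sigma/(\alpha_\sigma+T)$ and $M\leq(\alpha_\rho+T)/\alpha_\rho$. The right-hand side of \eqref{eq:corAE} is $T\,B_f$ evaluated at these two values.
\end{proof}

All three bounds are sharp, in the following sense.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item The parameters $T,m,M$ of any pair of states satisfy
\begin{equation}\label{eq:adm}
\frac{T}{1-m}+\frac{T}{M-1}\leq1\ .
\end{equation}
Conversely, any rational $T>0$ and $0<m<1<M$ obeying \eqref{eq:adm} are the parameters of a pair for which $S_f(\rho\|\sigma)=T\,B_f(m,M)$ for every $f$.
\item For no non-affine operator monotone decreasing $f$ can the factor $\frac12$ in \eqref{eq:cormon} be replaced by a smaller constant.
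\item Let $p,r,T>0$ satisfy $|p-r|\leq T$ and $c:=1-p-r-T\geq\max\{p,r\}$. Then there is a pair with $\alpha_\rho=p$, $\alpha_\sigma=r$ and trace distance $T$ for which \eqref{eq:corAE} is an equality for every $f$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. We have $\rho\leq\lambda_\rho I\leq(\lambda_\rho/\alpha_\sigma)\sigma$ and $\rho\leq\sigma+\delta I\leq(1+\delta/\alpha_\sigma)\sigma$. With the symmetric estimates this gives
\begin{equation}\label{eq:order}
m\rho\leq\sigma\leq M\rho\ .
\end{equation}
If $P$ projects onto the range of $X_+$, then
\begin{align*}
T&=\Tr(PX)\leq(1-m)\Tr(P\rho)\ ,\\
T&=-\Tr((I-P)X)\leq(M-1)\Tr((I-P)\rho)\ ,
\end{align*}
and \eqref{eq:adm} follows.

For the converse, choose $d$ so that $n_1=dT/(1-m)$ and $n_2=dT/(M-1)$ are integers. By \eqref{eq:adm}, $n_1+n_2\leq d$. Let $\rho=I/d$, and let $\sigma$ have the eigenvalues $m/d$, $M/d$, $1/d$ with multiplicities $n_1$, $n_2$, $d-n_1-n_2$. The trace distance is $T$, and $\delta=\max\{1-m,M-1\}/d$, so this pair has the parameters $m$ and $M$. By \eqref{eq:formula},
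$$S_f(\rho\|\sigma)=\frac{n_1f(m)+n_2f(M)}{d}=T\,B_f(m,M)\ .$$

2. The pairs just constructed have $\alpha_\sigma/\lambda_\rho=m$. Fix rational $m$ and $T<1-m$, and let $M\to\infty$ through the integers. Then $S_f(\rho\|\sigma)$ increases to $T[f(m)/(1-m)-a_f]$. This is the right-hand side of \eqref{eq:cormon}, and it is positive when $f$ is not affine.

3. Take $\rho=\diag(r+T,\,p,\,c)$ and $\sigma=\diag(r,\,p+T,\,c)$, and apply \eqref{eq:formula}.
\end{proof}

\begin{remark}\label{rem:classical}
For commuting states $\rho=\diag(p_i)$ and $\sigma=\diag(r_i)$,
$$\frac1{m_*}=\sum_{p_i>r_i}\frac{p_i-r_i}{T}\cdot\frac{p_i}{r_i}\ ,\qquad M_*=\sum_{r_i>p_i}\frac{r_i-p_i}{T}\cdot\frac{r_i}{p_i}\ .$$
These are weighted averages of the likelihood ratios whose maxima are $1/\hat m$ and $\hat M$. So for operator convex $f$ the first bound in \eqref{eq:main} is at least as good as Binette's bound \eqref{eq:Bin}. For non-affine $f$ it is strictly better whenever one of the two sums contains two different ratios.
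\end{remark}

\begin{remark}\label{rem:Dmax}
For noncommuting states, $m$ and $M$ cannot be replaced by $\hat m$ and $\hat M$. Take $f(x)=1/x-1$, $0<\varepsilon<\frac12$, and
$$\rho=\begin{pmatrix}1-\varepsilon&T\\T&\varepsilon\end{pmatrix}\ ,\qquad\sigma=\begin{pmatrix}1-\varepsilon&0\\0&\varepsilon\end{pmatrix}\ ,\qquad T=\tfrac12\sqrt{\varepsilon(1-\varepsilon)}\ .$$
The eigenvalues of $\sigma^{-1/2}\rho\sigma^{-1/2}$ are $\frac12$ and $\frac32$, so $B_f(\hat m,\hat M)=1/\hat m-1/\hat M=1$. But $S_f(\rho\|\sigma)=\Tr(X^2\sigma^{-1})=\frac14>T$, and $T\to0$ as $\varepsilon\to0$.

In \cite[Theorem 4]{LBR25}, inequality \eqref{eq:Bin} is stated for all monotone quantum $f$-divergences under the hypothesis $|\rho-\sigma|\leq\rho+\sigma$, and it is conjectured without that hypothesis. The pair above with $\varepsilon=\frac15$ satisfies the hypothesis, so that statement needs a stronger assumption.
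\end{remark}

We now turn to the trace inequality of \cite[Conjecture 3.4]{V19}. It concerns the operators
$$D=\sum_{j,k}C_{kj}\,\langle\psi_j|\phi_k\rangle\,\ket{\psi_j}\bra{\phi_k}\ ,\qquad0\leq C_{kj}\leq C\ .$$
Let $\kappa_d$ be the smallest constant such that $|\Tr(D(\rho-\sigma))|\leq\kappa_d\,C\,\|\rho-\sigma\|_1$ for all pairs of states in dimension $d$ and all such $D$. The conjecture asserts that $\kappa_d\leq1$.

\begin{theorem}\label{thm:conj}
For every $d\geq3$,
$$\frac{\log d}{2\pi}\leq\kappa_d\leq\lceil\log_2(2d)\rceil\ .$$
In particular, $\kappa_d>1$ for all $d\geq536$.
\end{theorem}

The example behind the lower bound is modelled on Anderson's orthogonality catastrophe \cite{A67}. The upper bound is the standard dyadic estimate for a triangular truncation, cf.\ \cite{KP70}.

\begin{proof}
We may take $C=1$. We have
$$\Tr(DX)=\sum_{j,k}C_{kj}(\lambda_j-\mu_k)|\langle\psi_j|\phi_k\rangle|^2\ ,$$
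and this sum vanishes when all $C_{kj}=1$. So for fixed states the maximum of $|\Tr(DX)|$ is
$$\tau=\frac12\sum_{j,k}|\lambda_j-\mu_k|\,|\langle\psi_j|\phi_k\rangle|^2\ ,$$
the total variation distance between the Nussbaum--Szko{\l}a distributions \cite{NS09}. It is attained at the operator $D_0$ with $C_{kj}=1$ for $\lambda_j>\mu_k$ and $C_{kj}=0$ otherwise.

1. Lower bound. On the basis $\ket0,\dots,\ket{d-1}$, define the periodic and antiperiodic shifts by $U_\pm\ket n=\ket{n-1}$ for $n\geq1$ and $U_\pm\ket0=\pm\ket{d-1}$. Let
$$\rho=\frac{3I+U_++U_+^*}{3d}\ ,\qquad\sigma=\frac{3I+U_-+U_-^*}{3d}\ .$$
These are strictly positive states. Their difference is $\frac2{3d}(\ket0\bra{d-1}+\ket{d-1}\bra0)$, so $\|\rho-\sigma\|_1=\frac4{3d}$.

The vector $\xi_\theta=d^{-1/2}\sum_ne^{in\theta}\ket n$ satisfies $U_\pm\xi_\theta=e^{i\theta}\xi_\theta$ when $e^{id\theta}=\pm1$. It is then an eigenvector of the corresponding state, with eigenvalue $(3+2\cos\theta)/(3d)$. The angles for $\rho$ are $\theta_j=2\pi j/d$, $0\leq j<d$. For each fixed $j$, the angles for $\sigma$ can be listed modulo $2\pi$ as $\theta_j+2x_l$, where $x_l=\pi(2l+1)/(2d)$, $0\leq l<d$. Now
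\begin{gather*}
|\langle\xi_{\theta_j},\xi_{\theta_j+2x_l}\rangle|^2=\frac1{d^2\sin^2x_l}\ ,\\
|2\cos\theta_j-2\cos(\theta_j+2x_l)|=4\sin x_l\,|\sin(\theta_j+x_l)|\ .
\end{gather*}
For $d\geq3$ we have $\sum_j|\sin(\theta_j+x_l)|\geq\sum_j\sin^2(\theta_j+x_l)=d/2$. Therefore
$$\frac{\tau}{\|\rho-\sigma\|_1}=\frac1{2d^2}\sum_{j,l}\frac{|\sin(\theta_j+x_l)|}{\sin x_l}\geq\frac1{4d}\sum_{l=0}^{d-1}\frac1{\sin x_l}\ .$$
Using $\sin x_{d-1-l}=\sin x_l\leq x_l$, we conclude that
$$\kappa_d\geq\frac1\pi\sum_{l=0}^{\lfloor d/2\rfloor-1}\frac1{2l+1}\geq\frac{\log(2\lfloor d/2\rfloor+1)}{2\pi}\geq\frac{\log d}{2\pi}\ .$$
This exceeds $1$ for $d\geq536$, since $e^{2\pi}<536$.

2. Upper bound. Let $n=\lceil\log_2(2d)\rceil$. Label the distinct points in the union of the two spectra, in increasing order, by binary strings of length $n$. For a string $z$, let $P_z$ and $Q_z$ be the spectral projections of $\rho$ and $\sigma$ onto the eigenvalues whose labels begin with $z$. Sorting the pairs $\lambda_j>\mu_k$ by the first digit at which their labels differ gives
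$$D_0=\sum_{r=0}^{n-1}\ \sum_{|z|=r}P_{z1}Q_{z0}\ .$$
For fixed $r$ the projections $P_{z1}$ are mutually orthogonal, and so are the $Q_{z0}$. Each inner sum therefore has operator norm at most $1$. Hence $\tau=\Tr(D_0X)\leq n\|\rho-\sigma\|_1$.
\end{proof}

\begin{remark}
For the convex function $f(x)=|x-1|$, formula \eqref{eq:formula} gives $S_f=2\tau$, while $B_f\equiv2$. So operator convexity in Theorem \ref{thm:main} cannot be weakened to convexity, even at the price of a universal constant.
\end{remark}

\section{Relative entropy}

Taking $f=-\log$ in Theorem \ref{thm:main} gives the first inequality below. The second follows as in Corollary \ref{cor:mon}.

\begin{corollary}\label{cor:rel}
In any finite dimension,
\begin{equation}\label{eq:rel}
S(\rho\|\sigma)\leq T\left[\frac{\log(1/m_*)}{1-m_*}-\frac{\log M_*}{M_*-1}\right]\leq T\,\lambda_\rho\,\frac{\log\lambda_\rho-\log\alpha_\sigma}{\lambda_\rho-\alpha_\sigma}\ .
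\end{equation}
\end{corollary}

The last expression is half of the bound obtained for qubits in \cite{V19}. By the proof of Corollary \ref{cor:AE}, the middle expression never exceeds the Audenaert--Eisert bound \eqref{eq:AE}.

\begin{remark}\label{rem:rel}
By \eqref{eq:order}, $m\leq\hat m$ and $\hat M\leq M$. For this particular $f$, the bound $T\,B_f(m,M)$ and its consequences therefore also follow from \cite{HT24}. The bound with $m_*$ and $M_*$ can be much smaller than the one in \cite{HT24}. For small $\varepsilon>0$ let
$$\rho=\diag\big(\varepsilon,\ \tfrac34-\varepsilon,\ \tfrac14\big)\ ,\qquad\sigma=\diag\big(\varepsilon^2,\ \tfrac14-\varepsilon^2,\ \tfrac34\big)\ .$$
Then $T=\frac12$, $\alpha_\sigma=\varepsilon^2$, $\hat m=\varepsilon$ and $\hat M=3$. Both \eqref{eq:AE} and \eqref{eq:Bin} diverge as $\varepsilon\to0$. By Remark \ref{rem:classical}, $M_*=3$ and $m_*\to\frac15$. So the middle expression in \eqref{eq:rel} tends to the finite value $\frac58\log5-\frac14\log3$.
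\end{remark}

\section{Tsallis entropy for $q\in(1,2]$}\label{sec:Tsallis}

Here $f(x)=(x^{1-q}-1)/(q-1)$. This function is not operator convex for $q>2$, and our results do not cover that range.

\begin{corollary}\label{cor:Ts}
For $1<q\leq2$ and in any finite dimension,
\begin{align}
S_q(\rho\|\sigma)&\leq\frac{T}{q-1}\,\lambda_\rho^q\,\frac{\alpha_\sigma^{1-q}-\lambda_\rho^{1-q}}{\lambda_\rho-\alpha_\sigma}\ ,\label{eq:Ts1}\\
S_q(\rho\|\sigma)&\leq\frac{(\alpha_\sigma+T)^q\alpha_\sigma^{1-q}+\alpha_\rho^q(\alpha_\rho+T)^{1-q}-(\alpha_\rho+\alpha_\sigma+T)}{q-1}\ .\label{eq:Ts2}
\end{align}
Both bounds are sharp in the sense of Theorem \ref{thm:sharp}. Moreover,
\begin{equation}\label{eq:Ts3}
S_q(\rho\|\sigma)\leq\frac12\|\rho-\sigma\|_1\,\min\left\{\frac1{q-1}\Big(\frac{\lambda_\rho}{\alpha_\sigma}\Big)^{q-1},\ \Big(\frac{\lambda_\rho}{\alpha_\sigma}\Big)^{q}\right\}\ .
\end{equation}
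\end{corollary}
\begin{proof}
Inequalities \eqref{eq:Ts1} and \eqref{eq:Ts2} are Corollaries \ref{cor:mon} and \ref{cor:AE}. With $x=\alpha_\sigma/\lambda_\rho<1$, the right-hand side of \eqref{eq:Ts1} equals $Tf(x)/(1-x)$. Convexity gives $f(x)/(1-x)\leq-f'(x)=x^{-q}$. Since $x^{q-1}\geq x$, we also have
$$\frac{f(x)}{1-x}=\frac{x^{1-q}}{q-1}\cdot\frac{1-x^{q-1}}{1-x}\leq\frac{x^{1-q}}{q-1}\ .$$
This proves \eqref{eq:Ts3}.
\end{proof}

\begin{remark}
Even the simplified bound \eqref{eq:Ts3} is at most half of \eqref{eq:R}. It is also at most half of the bound $\|\rho-\sigma\|_1\,\lambda_\rho^q/\min\{\alpha_\rho,\alpha_\sigma\}^q$ of \cite{V19}. Unlike these, \eqref{eq:Ts2} is quadratic in $T$ as $T\to0$. For example, at $q=2$ it reads
$$\Tr(\rho^2\sigma^{-1})-1\leq\frac{T^2}{\alpha_\sigma}+\frac{T^2}{\alpha_\rho+T}\ .$$
The Petz--R\'enyi divergence $\frac1{q-1}\log\big(1+(q-1)S_q\big)$ is an increasing function of $S_q$, so \eqref{eq:Ts1} and \eqref{eq:Ts2} give sharp bounds for it as well.
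\end{remark}

\section{Tsallis entropy for $q\in(0,1)$}

Corollaries \ref{cor:mon} and \ref{cor:AE} apply in this range too. Hence \eqref{eq:Ts1} and \eqref{eq:Ts2} hold as written for $0<q<1$, and they remain sharp. The first of them is half of the qubit bound in \cite{V19}. As in Remark \ref{rem:rel}, these two inequalities can alternatively be deduced by combining \cite{HT24} with \cite{BHT25}. Theorem \ref{thm:main} gives the following refinement of both.

\begin{corollary}
For $0<q<1$ and in any finite dimension,
$$S_q(\rho\|\sigma)\leq\frac{T}{1-q}\left[\frac{1-m_*^{1-q}}{1-m_*}-\frac{M_*^{1-q}-1}{M_*-1}\right]\ .$$
\end{corollary}

This bound is strictly smaller than the one from \cite{HT24,BHT25} for the commuting pairs described at the end of Remark \ref{rem:classical}. By continuity, the same is true for all pairs in a neighbourhood of them.

\begin{thebibliography}{99}

\bibitem{A67} P. W. Anderson, Infrared catastrophe in Fermi gases with local scattering potentials, \emph{Phys. Rev. Lett.} 18 (1967), 1049.

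\bibitem{AT75} W. N. Anderson and G. E. Trapp, Shorted operators II, \emph{SIAM J. Appl. Math.} 28 (1975), 60.

\bibitem{AE11} K. M. R. Audenaert and J. Eisert, Continuity bounds on the quantum relative entropy -- II, \emph{J. Math. Phys.} 52 (2011), 112201; arXiv:1105.2656.

\bibitem{BHT25} S. Beigi, C. Hirche and M. Tomamichel, Some properties and applications of the new quantum $f$-divergences, arXiv:2501.03799.

\bibitem{B19} O. Binette, A note on reverse Pinsker inequalities, \emph{IEEE Trans. Inf. Theory} 65 (2019), 4094.

\bibitem{CL26} H.-C. Cheng and P.-C. Liu, Multiple quantum hypothesis testing: one-shot pairwise bounds and sharp asymptotics, arXiv:2606.06246.

\bibitem{D74} W. F. Donoghue, \emph{Monotone Matrix Functions and Analytic Continuation}, Springer, 1974.

\bibitem{FHR14} U. Franz, F. Hiai and \'E. Ricard, Higher order extension of L\"owner's theory: operator $k$-tone functions, \emph{Trans. Amer. Math. Soc.} 366 (2014), 3043.

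\bibitem{HT24} C. Hirche and M. Tomamichel, Quantum R\'enyi and $f$-divergences from integral representations, \emph{Commun. Math. Phys.} 405 (2024), 208; arXiv:2306.12343.

\bibitem{JOPS12} V. Jak\v{s}i\'c, Y. Ogata, C.-A. Pillet and R. Seiringer, Quantum hypothesis testing and non-equilibrium statistical mechanics, \emph{Rev. Math. Phys.} 24 (2012), 1230002.

\bibitem{KP70} S. Kwapie\'n and A. Pe{\l}czy\'nski, The main triangle projection in matrix spaces and its applications, \emph{Studia Math.} 34 (1970), 43.

\bibitem{LBR25} D. Lanier, J. B\'eguinot and O. Rioul, From classical to quantum: explicit classical distributions achieving maximal quantum $f$-divergence, arXiv:2501.14340.

\bibitem{LR99} A. Lesniewski and M. B. Ruskai, Monotone Riemannian metrics and relative entropy on noncommutative probability spaces, \emph{J. Math. Phys.} 40 (1999), 5702.

\bibitem{NS09} M. Nussbaum and A. Szko{\l}a, The Chernoff lower bound for symmetric quantum hypothesis testing, \emph{Ann. Statist.} 37 (2009), 1040.

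\bibitem{P86} D. Petz, Quasi-entropies for finite quantum systems, \emph{Rep. Math. Phys.} 23 (1986), 57.

\bibitem{R11} A. E. Rastegin, Upper continuity bounds on the relative $q$-entropy for $q>1$, \emph{J. Math. Phys.} 52 (2011), 062203; arXiv:1010.1335.

\bibitem{V19} A. Vershynina, Upper continuity bound on the quantum quasi-relative entropy, arXiv:1904.00795.

\end{thebibliography}

\end{document}
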